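\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}

\newcommand{\pr}{\par\noindent{\bf [Proof]}\quad}
\newcommand{\prend}{\hfill\ensuremath{\square}\par\medskip}
\newcommand{\1}{{\bf 1}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}

\begin{document}
\title{A short proof of the rationality of\\
holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Miyamoto's theorem that a unitary simple
holomorphic vertex operator algebra of CFT-type is rational. The proof
uses neither the Zhu algebra nor an invariant form, and it shows that
unitarity can be omitted.
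\end{abstract}

\section{Introduction}
Among vertex operator algebras (VOAs), which go back to Borcherds
\cite{B}, the holomorphic ones have the fewest simple modules. We call a
simple VOA $V$ \emph{holomorphic} if every simple $\bN$-gradable
$V$-module is isomorphic to $V$. In work on their classification, such as
\cite{DM} and \cite{EMS}, rationality is one of the hypotheses. Miyamoto
\cite{M} proved that this hypothesis is redundant for unitary VOAs of
CFT-type. We give a simpler proof, in which unitarity plays no part.

Miyamoto uses the Jacobson radical of the Zhu algebra to obtain a non-split
self-extension of $V$ when $V$ is not rational. Applying $L(-1)$ to a lift
of the vacuum, he finds a nonzero $h\in V_1$, and he shows by induction
that $h(0)$ is locally nilpotent. Unitarity then yields a Heisenberg tensor
factor of $V$, which a holomorphic VOA cannot have. (For the relation
between vanishing zero modes and such factors, see also \cite{DLMM}.)

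From \cite{M} we take the idea of detecting a vector $L(-1)m$ in a simple
subquotient and treating its image $h\in V_1$ as an obstruction. Our main
observation is that $h(0)$ is actually zero, being the residue of a
derivative. Li's $\Delta$-operator \cite{L2} then gives a simple module
which is not isomorphic to $V$ unless $h=0$. This works inside an arbitrary
module. So we need no Zhu algebra, no reduction to a self-extension, no
invariant form and no tensor decomposition.

\begin{thm}\label{Main}
Let $V$ be a simple holomorphic VOA of CFT-type, not necessarily unitary.
Then every $\bN$-gradable $V$-module is a direct sum of copies of $V$.
In particular, $V$ is rational.
\end{thm}

Apart from the basic identities of VOA theory, the only result we quote
without proof is the property (2.2) of vacuum-like elements, which is also
quoted in \cite{M}.

\section{Preliminaries and two propositions}
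We fix a simple holomorphic VOA $(V,Y,\1,\omega)$ over $\bC$ of CFT-type,
so that $V=\bigoplus_{n\geq 0}V_n$ and $V_0=\bC\1$. A module means a weak
$V$-module, and on any module we write
$Y(v,z)=\sum_{k\in\bZ}v(k)z^{-k-1}$ and $L(k)=\omega(k+1)$. An
$\bN$-grading of a module $M$ is a decomposition
$M=\bigoplus_{n\geq 0}M_{(n)}$ with
$v(k)M_{(n)}\subseteq M_{(n+\wt(v)-k-1)}$ for homogeneous $v$, where
$M_{(n)}=0$ for $n<0$. The spaces $M_{(n)}$ may have infinite dimension,
and $L(0)$ need not be locally finite on them. The submodule generated by
an element or a subset $X$ is written $V\!\cdot\!X$.

We use the commutator formula, the Virasoro relations, and the identities
\begin{equation}\label{basic}
[L(-1),Y(v,z)]=\frac{d}{dz}Y(v,z),\qquad
Y(w,z)v=e^{zL(-1)}Y(v,-z)w
\end{equation}
for $v,w\in V$. The first holds on every module and the second is the
skew-symmetry of $V$; see \cite{LL}.

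\begin{defn}[\cite{L1}]
An element $\rho$ of a module $M$ is vacuum-like if $L(-1)\rho=0$.
\end{defn}

By \cite[Propositions 3.3 and 3.4]{L1} (see also \cite[\S 4.7]{LL}), for a
vacuum-like $\rho\in M$,
\begin{equation}\label{vac}
V\to M,\quad v\mapsto v(-1)\rho,\quad
\mbox{is a homomorphism sending $\1$ to $\rho$.}
\end{equation}
In particular $L(0)\rho=0$, and $V\!\cdot\!\rho\cong V$ if $\rho\neq 0$.

\begin{lmm}\label{quotient}
Let $M$ be an $\bN$-graded module and $0\neq u\in M_{(n)}$. Then there is a
homomorphism $f:V\!\cdot\!u\to V$ with $0\neq f(u)\in V_k$ for some
$k\leq n$.
\end{lmm}

\pr
By Zorn's lemma, choose $Q$ maximal among the graded submodules of
$V\!\cdot\!u$ not containing $u$. Then $W=V\!\cdot\!u/Q$ has no nonzero
proper graded submodule. It is also simple as an ungraded module: the
highest components of the elements of a submodule $N\neq 0$ span a nonzero
graded submodule, hence all of $W$, and so $W_{(j)}\subseteq N$ by
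induction on $j$.

Since $V$ is holomorphic, there is an isomorphism $g:V\to W$. The kernel of
$L(0)$ on $W$ is graded and equals $\bC g(\1)$, so $g(\1)\in W_{(d)}$ for
some $d\geq 0$. Then $g(v)=v(-1)g(\1)$ gives $g(V_k)=W_{(k+d)}$. Let $f$ be
the quotient map followed by $g^{-1}$.
\prend

The first proposition is the key to the proof. It holds for any VOA.

\begin{prop}\label{zeromode}
Let $m$ be an element of a module $M$, let $W$ be a submodule containing
$u=L(-1)m$, and let $f:W\to V$ be a homomorphism. Then $h=f(u)$ satisfies
$h(0)=0$ on $V$.
\end{prop}

\pr
For $v\in V$, the first identity in (\ref{basic}) gives
\begin{equation}\label{derivative}
e^{zL(-1)}Y(v,-z)u=\frac{d}{dz}\Bigl(e^{zL(-1)}Y(v,-z)m\Bigr).
\end{equation}
So the left side has residue zero. Its coefficients lie in $W$, and we may
apply $f$ to them. By skew-symmetry,
$0=\Res_z\,e^{zL(-1)}Y(v,-z)h=\Res_z\,Y(h,z)v=h(0)v$.
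\prend

Formula (\ref{derivative}) is the familiar $L(-1)$-derivative property of
the transpose of a module action \cite{FHL}.

Now let $h\in V_1$ satisfy $h(0)=0$ on $V$. Following Li \cite{L2}, set
$$
D(z)=\sum_{k\geq 1}\frac{(-1)^{k-1}}{k}h(k)z^{-k},\qquad
\Delta(z)=e^{D(z)},\qquad Y^h(v,z)=Y(\Delta(z)v,z).
$$
Since $h(k)$ lowers weights by $k$, we have
\begin{equation}\label{shape}
\Delta(z)^{\pm1}v\in v+V_{n-1}z^{-1}+\cdots+V_0z^{-n}
\qquad\mbox{for } v\in V_n.
\end{equation}
The next lemma and its proof are due to Li \cite[\S 2]{L2}. We include the
argument because his standing assumptions on $h$ differ slightly from ours.

\begin{lmm}\label{delta}
$V^h=(V,Y^h)$ is a simple $\bN$-gradable module.
\end{lmm}

\pr
Since $h(0)=0$, the commutator formula reads
$$
[h(k),Y(a,x)]=\sum_{i\geq 1}\binom{k}{i}x^{k-i}Y(h(i)a,x).
$$
Expanding in nonnegative powers of $x$, we have for $i\geq 1$
$$
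\sum_{k\geq i}\frac{(-1)^{k-1}}{k}\binom{k}{i}x^{k-i}z^{-k}
=\frac{(-1)^{i-1}}{i}(z+x)^{-i}.
$$
Hence $[D(z),Y(a,x)]=Y(D(z+x)a,x)$. Exponentiating this Leibniz rule, we get
\begin{equation}\label{conj}
\Delta(z)Y(a,x)b=Y(\Delta(z+x)a,x)\Delta(z)b\qquad (a,b\in V).
\end{equation}
The Jacobi identity of $V$, applied to $\Delta(z_1)a$ and $\Delta(z_2)b$, is
\begin{align*}
&x^{-1}\delta\Bigl(\frac{z_1-z_2}{x}\Bigr)Y^h(a,z_1)Y^h(b,z_2)
-x^{-1}\delta\Bigl(\frac{z_2-z_1}{-x}\Bigr)Y^h(b,z_2)Y^h(a,z_1)\\
&\qquad=z_1^{-1}\delta\Bigl(\frac{z_2+x}{z_1}\Bigr)
Y\bigl(Y(\Delta(z_1)a,x)\Delta(z_2)b,z_2\bigr).
\end{align*}
On the right, the delta function lets us replace $\Delta(z_1)$ by
$\Delta(z_2+x)$, and (\ref{conj}) then turns the last factor into
$Y^h(Y(a,x)b,z_2)$. This is the Jacobi identity for $Y^h$.

By (\ref{shape}), $Y^h(\1,z)$ is the identity and $V^h_{(n)}=V_n$ is an
$\bN$-grading. Finally, $Y(v,z)=Y^h(\Delta(z)^{-1}v,z)$, so every submodule
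of $V^h$ is a submodule of the simple module $V$.
\prend

\begin{prop}\label{rigid}
If $h\in V_1$ and $h(0)=0$ on $V$, then $h=0$.
\end{prop}

\pr
Since $L(1)h\in\bC\1$, skew-symmetry gives
$h(1)\omega=L(0)h-L(-1)L(1)h=h$. Hence
$\Delta(z)\omega=\omega+hz^{-1}+\lambda\1z^{-2}$ for some $\lambda\in\bC$,
and the Virasoro operators of $V^h$ satisfy
$$
L^h(0)=L(0)+\lambda,\qquad L^h(-1)=L(-1)+h(-1).
$$
Since $V$ is holomorphic, $V^h\cong V$ by Lemma \ref{delta}. So the set
$\lambda+\{n\mid V_n\neq 0\}$ of eigenvalues of $L^h(0)$ has least element
$0$, that is, $\lambda=0$. Moreover, $L^h(-1)$ kills the kernel of
$L^h(0)$, because the same is true in $V$. Therefore $0=L^h(-1)\1=h$.
\prend

\section{Proof of Theorem \ref{Main}}
We apply the two propositions twice, first to the top level of a module and
then to the whole module.

\begin{prop}\label{top}
If $M$ is an $\bN$-graded module, then every $m\in M_{(0)}$ is vacuum-like.
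\end{prop}

\pr
Suppose that $u=L(-1)m\in M_{(1)}$ is nonzero. Lemma \ref{quotient} gives a
homomorphism $f:V\!\cdot\!u\to V$ such that $h=f(u)$ is a nonzero element of
$V_0$ or $V_1$. Propositions \ref{zeromode} and \ref{rigid} exclude $V_1$.
So $h\in\bC\1$, and $L(0)h=L(1)h=0$. On the other hand, $L(1)m=0$ gives
$L(1)u=2L(0)m$, whence
$$
L(0)u=u+L(-1)L(0)m=u+\tfrac12L(-1)L(1)u.
$$
Applying $f$, we get $h=0$, a contradiction.
\prend

\noindent{\bf [Proof of Theorem \ref{Main}]}\quad
Let $M$ be an $\bN$-graded module and let $S$ be the submodule generated by
its vacuum-like elements. Since $\ker L(-1)$ is graded, so is $S$. By
(\ref{vac}), $S$ is a sum, and hence a direct sum, of copies of the simple
module $V$. It remains to show that $S=M$.

Suppose not. Shift the grading of $M/S$ so that its degree zero part is
nonzero. By Proposition \ref{top}, there is $m\in M\setminus S$ whose image
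in $M/S$ is vacuum-like. Thus $L(-1)m$ and $L(0)m$ lie in $S$. Since
$V=\bC\1\oplus L(0)V$, we can write
$$
L(0)m=\rho+L(0)s\qquad\mbox{with } \rho,s\in S \mbox{ and } L(-1)\rho=0.
$$
Replacing $m$ by $m-s$, we may assume $L(0)m=\rho$. Then $u=L(-1)m\in S$
satisfies
$$
L(0)u=u+L(-1)\rho=u.
$$
Hence each projection $f:S\to V$ onto a summand sends $u$ into $V_1$, and
$f(u)=0$ by Propositions \ref{zeromode} and \ref{rigid}. So $u=0$. This says
that $m$ is vacuum-like, contrary to $m\notin S$.
\prend

\end{document}
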